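\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\St}{\mathcal S}

\begin{document}

\title{A Minimax Theorem for the Compound Finite-State Channel with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every family of finite-state channels with common finite alphabets has a least favorable prior concentrated on channels that the feedback cannot tell apart. This moves the worst case outside both the maximum and the limit in the capacity formula of Shrader and Permuter. No ergodicity is assumed, and the feedback may be noisy. When the output is fed back through a memoryless link, a dichotomy follows. If the matrix of the link has full row rank, the compound capacity is the smallest capacity of a channel in the closure of the family. For every other link there are compact families of arbitrarily small capacity all of whose finite subfamilies have capacity one bit. We also show that such feedback never makes a zero compound capacity positive, and we obtain a single-letter formula for the memoryless compound channel with partial feedback.
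\end{abstract}

\section{Introduction}

In a compound channel, transmission is governed by an unknown member $\theta$ of a known family $\Theta$, and one code must be reliable for all members. For memoryless families, Blackwell, Breiman and Thomasian \cite{BBT} and Wolfowitz \cite{Wol} found the capacity to be
\begin{equation}\label{eq:maxinf}
\max_{Q_X}\inf_\theta \I(Q_X;P_{Y|X,\theta}),
\end{equation}
where $\I(Q_X;P_{Y|X,\theta})$ is the mutual information for the input distribution $Q_X$. If the encoder is told $\theta$, the two operations change places \cite{Wol}, and the capacity becomes the worst individual capacity,
\begin{equation}\label{eq:infmax}
\inf_\theta\max_{Q_X} \I(Q_X;P_{Y|X,\theta})=\inf_\theta C_\theta .
\end{equation}

Lapidoth and Telatar \cite{LT} extended (\ref{eq:maxinf}) to finite-state channels (FSCs), using the universal decoder of Feder and Lapidoth \cite{FL}. Building on \cite{PWG}, Shrader and Permuter \cite{SP} treated feedback of the form $z_i=f(y_i)$. Their main theorem expresses the capacity through directed information as
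\begin{equation}\label{eq:SP}
\lim_{n\to\infty}\ \max_{Q_{X^n\|Z^{n-1}}}\ \inf_{s_0,\theta}\ \frac1n I(X^n\to Y^n|s_0,\theta),
\end{equation}
where $s_0$ is the initial state. They deduced that full output feedback achieves (\ref{eq:infmax}) on memoryless families, and observed that the analogous statement is false for FSCs. Because the maximum in (\ref{eq:SP}) stays outside the infimum, the formula does not say how much of the uncertainty about $\theta$ the feedback removes.

Later work addresses this question in particular settings. Loyka and Charalambous \cite{LC} study additive noise, for which one input distribution is optimal for all members, and obtain a saddle point under a uniformity condition. Kosut and Kliewer \cite{KK} show that a memoryless compound link in a network has rate (\ref{eq:infmax}) if there is a return path of positive rate, and rate (\ref{eq:maxinf}) otherwise. Lomnitz and Feder \cite{LF} use coded feedback, common randomness and an adaptive rate to compete with repeated block codes on unknown channels. Their convergence is not uniform in the channel.

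This paper answers the question for all families of FSCs with common finite alphabets and for all kinds of feedback covered by (\ref{eq:kernel}) below. We divide the recurrent parts of the channels into cells whose members produce the same feedback statistics. Theorem~\ref{thm:main} says that a single prior on a single cell determines the capacity. Its converse is in Section~\ref{sec:converse} and its direct part in Section~\ref{sec:ach}. Section~\ref{sec:single} identifies the feedback links for which the prior can always be a point mass, and shows that for all other links even discrete priors fail. Section~\ref{sec:zero} removes the stationarity, ergodicity and Markov assumptions from the positivity theorem of \cite{SP}. Section~\ref{sec:dmc} treats memoryless families.

Several ideas are borrowed. The notion of non-revealing play comes from repeated games \cite{AM}, and our memoryless formula has the shape of Rustichini's benchmark for partial monitoring \cite{Rus}. A prefix that removes the influence of the initial state is used for indecomposable channels in \cite{DG}. Our counterexample converts a probabilistic automaton into a channel as in \cite{EP}, and amplifies small probabilities by a race, as in \cite{Fre,GO}.

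Capital letters denote random variables, $x_i^j=(x_i,\dots,x_j)$ and $x^n=x_1^n$. Logarithms are natural, and $h_b$ is the binary entropy function.

\section{Problem statement and main result}

Fix finite input, output, feedback and state alphabets $\X,\Y,\Z,\St$. A channel $\theta$ is a kernel
\begin{equation}\label{eq:kernel}
P(y_i,z_i,s_i|x_i,s_{i-1},\theta),
\end{equation}
which gives the law of $(Y_i,Z_i,S_i)$ conditioned on the message, $X_i$ and the whole past. The encoder knows $Z^{i-1}$ when it chooses $X_i$, and the decoder sees only $Y^n$. We identify $\theta$ with the array (\ref{eq:kernel}), so the closure $\overline\Theta$ of a nonempty family $\Theta$ is compact. We say that the feedback passes through the \emph{link} $F$ if
\begin{equation}\label{eq:link}
P(y,z,s'|x,s,\theta)=P(y,s'|x,s,\theta)F(z|y)
\end{equation}
for a fixed stochastic matrix $F$. The model of \cite{SP} is the case of a deterministic link.

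A \emph{code-tree} of depth $n$ is a list of maps $a_i:\Z^{i-1}\to\X$, $1\le i\le n$. A code consists of a code-tree for each of $\lceil e^{nR}\rceil$ messages, and a decoder. The rate $R$ is achievable if there are codes whose average error probability tends to zero as $n\to\infty$, uniformly in $\theta\in\Theta$ and $s_0\in\St$. The capacity $C$ is the supremum of the achievable rates. We write $C_\theta$ for the capacity of the family $\{\theta\}$, with the same feedback and an unknown initial state.

A \emph{strategy} $Q$ is a distribution on the code-trees of some depth $|Q|=n$. Let
\[
\I(Q;\theta,s)=I(A;Y^n),\qquad A\sim Q,\quad S_0=s,
\]
on the channel $\theta$. This quantity lies in $[0,n\log|\Y|]$, is continuous in $(Q,\theta)$, and is concave in $Q$. For a deterministic link it equals $I(X^n\to Y^n|s,\theta)$, and strategies induce exactly the distributions $Q_{X^n\|Z^{n-1}}$.

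Under independent uniform inputs, the state is a Markov chain with transition matrix
\[
T_\theta(s'|s)=\frac1{|\X|}\sum_{x,y,z}P(y,z,s'|x,s,\theta).
\]
A \emph{component} is a pair $\gamma=(\theta,K)$, where $\theta\in\overline\Theta$ and $K$ is a recurrent class of $T_\theta$. No input can move the state out of $K$. The classes depend only on the zero pattern of $T_\theta$, so the set $\Gamma$ of components is a Borel subset of $\overline\Theta\times2^{\St}$. Let $\pi_\gamma$ be the stationary distribution on $K$, and put
\[
\I(Q;\gamma)=\sum_{s}\pi_\gamma(s)\I(Q;\theta,s).
\]
Let $P_\gamma(z^n\|x^n)$ and $P_\gamma(y^n\|x^n)$ be the laws of the feedback and of the output when $S_0\sim\pi_\gamma$ and the fixed word $x^n$ is sent.

Two components belong to the same \emph{cell} if they have the same $P_\gamma(z^n\|x^n)$ for all $n$, $x^n$ and $z^n$. A Borel probability measure $\mu$ on $\Gamma$ is called a prior. It is \emph{non-revealing} if it is concentrated on one cell. Under such a prior the encoder learns nothing about $\gamma$, whatever it sends. The \emph{value} of a prior is
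\begin{equation}\label{eq:value}
V(\mu)=\lim_{n\to\infty}\ \max_{|Q|=n}\ \frac1n\int\I(Q;\gamma)\,\mu(d\gamma).
\end{equation}

\begin{theorem}\label{thm:main}
For every family $\Theta$ of channels (\ref{eq:kernel}), the limit (\ref{eq:value}) exists for every prior, and
\begin{equation}\label{eq:main}
C=\lim_{n\to\infty}\max_{|Q|=n}\inf_{s_0,\theta}\frac1n\I(Q;\theta,s_0)
=\min_{\mu\ \text{non-revealing}}V(\mu).
\end{equation}
In particular, the minimum is attained.
\end{theorem}

For deterministic links the first equality is (\ref{eq:SP}), and in general it follows quickly from \cite{LT}. The second equality is the new statement. Since an infimum over a cell is at most an average over it, (\ref{eq:main}) gives
\[
C=\min_{\text{cells }\Phi}\ \limsup_{n\to\infty}\ \max_{|Q|=n}\ \inf_{\gamma\in\Phi}\ \frac1n\I(Q;\gamma).
\]
Thus, once $\Theta$ is closed, telling both terminals the cell and replacing the worst initial state by a stationary one gains nothing in the worst case.

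\section{Existence of the limits and the converse}\label{sec:converse}

Padding a strategy with fixed inputs does not decrease $\I$. Removing its last $t$ steps decreases $\I$ by at most $t\log|\Y|$. The following lemma covers concatenation.

\begin{lemma}\label{lem:two}
Let $|Q_0|=k$ and $|Q_1|=\dots=|Q_r|=m$. Let $Q$ run $Q_0$, compute an index $J\in\{1,\dots,r\}$ from the tree it has drawn and $Z^k$, and then run $Q_J$ with fresh randomness. Then
\[
\I(Q;\theta,s)\ge\I(Q_0;\theta,s)+E\big[\I(Q_J;\theta,S_k)\big]-\log(r|\St|).
\]
\end{lemma}

\begin{proposition}\label{prop:C}
Let $C_n=\max_{|Q|=n}\inf_{s_0,\theta}\frac1n\I(Q;\theta,s_0)$. Then
\[
C=\lim_{n\to\infty}C_n=\sup_n\Big(C_n-\frac{\log|\St|}{n}\Big).
\]
\end{proposition}

Both are proved in Appendix~\ref{app:C}. By continuity, $\Theta$ and $\overline\Theta$ have the same $C_n$, and hence the same capacity.

For a component $\gamma=(\theta,K)$, define
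\[
g_Q(\gamma)=\frac1{|Q|}\Big(\min_{s\in K}\I(Q;\theta,s)-\log|\St|\Big).
\]
Let $Q^N$ denote $N$ independent repetitions of $Q$. The state cannot leave $K$, so Lemma~\ref{lem:two} with $r=1$ gives
\begin{equation}\label{eq:repeat}
\I(Q^N;\theta,s)\ge N|Q|\,g_Q(\gamma),\qquad s\in K.
\end{equation}

\begin{proposition}\label{prop:V}
For every prior $\mu$, the limit (\ref{eq:value}) exists and
\[
V(\mu)=\sup_Q\int g_Q\,d\mu .
\]
The supremum is over strategies of all depths, and may be restricted to those with rational probabilities.
\end{proposition}

The proof is in Appendix~\ref{app:V}. The converse is now immediate. The quantity $\int\I(Q;\gamma)\,d\mu$ is an average of values $\I(Q;\theta,s)$ with $\theta\in\overline\Theta$, so it is at least their minimum. By Proposition~\ref{prop:C},
\begin{equation}\label{eq:converse}
V(\mu)\ge C\qquad\text{for every prior }\mu.
\end{equation}

\section{Achievability}\label{sec:ach}

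We must find a non-revealing prior with $V(\mu)\le C$. The natural scheme is to train, identify the cell, and code for it. The obstacle is that no training length works for the whole family, because mixing times may be unbounded and $\Gamma$ need not be compact. We proceed in three steps. First we replace the worst case by one measure that is valid for all blocklengths. Next we train against this measure, for which pointwise convergence is enough. Finally we condition on a cell.

\subsection{One measure for all blocklengths}

\begin{lemma}\label{lem:rho}
There is a probability measure $\rho$ on $\overline\Theta\times\St$ such that every strategy $Q$, of any depth, satisfies
\begin{equation}\label{eq:rho}
\int\I(Q;\theta,s)\,\rho(d\theta,ds)\le|Q|\,C+\log|\St|.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $h_Q(\theta,s)=\I(Q;\theta,s)-|Q|C-\log|\St|$. This function is continuous, so $\{\rho:\int h_Q\,d\rho\le0\}$ is closed in the weakly compact space of probability measures on $\overline\Theta\times\St$. It therefore suffices to satisfy finitely many of these constraints, say for $Q_1,\dots,Q_r$.

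Suppose this is impossible. Then the compact convex set of vectors $(\int h_{Q_i}d\rho)_{i\le r}$ misses $(-\infty,0]^r$. A separating hyperplane gives a probability vector $w$ and a number $\delta>0$ with
\begin{equation}\label{eq:sep}
\sum_iw_ih_{Q_i}(\theta,s)\ge\delta\qquad\text{for all }(\theta,s).
\end{equation}

Draw $i_1,\dots,i_N$ independently from $w$. Let $Q_{\mathbf i}$ run $Q_{i_1},\dots,Q_{i_N}$ in turn, and let $t_b=|Q_{i_1}|+\dots+|Q_{i_b}|$, with $t_0=0$. For fixed $\mathbf i$, Lemma~\ref{lem:two} gives
\[
\I(Q_{\mathbf i};\theta,s)\ge\sum_{b=1}^NE\big[\I(Q_{i_b};\theta,S_{t_{b-1}})-\log|\St|\big].
\]
The law of $S_{t_{b-1}}$ depends on $\mathbf i$ only through $i_1,\dots,i_{b-1}$. By (\ref{eq:sep}), the average of the right side over $\mathbf i$ is at least $N(\bar nC+\delta)$, where $\bar n=\sum_iw_i|Q_i|$.

Cut or pad each $Q_{\mathbf i}$ to depth $n=\lceil N\bar n\rceil$. The average loss is at most $E(t_N-n)^+\log|\Y|=O(\sqrt N)$, uniformly in $(\theta,s)$. Now mix these strategies over $\mathbf i$. Concavity yields
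\[
nC_n\ge N(\bar nC+\delta)-O(\sqrt N).
\]
Letting $N\to\infty$ gives $C\ge C+\delta/\bar n$, a contradiction.
\end{IEEEproof}

\subsection{Learning the cell}

Cells are determined by words of length $d=2|\St|-1$. This is the classical equivalence test for probabilistic automata \cite{Paz}, and Appendix~\ref{app:Paz} recalls the proof.

\begin{lemma}\label{lem:paz}
Consider two channels on $\St$, each with its own initial distribution. If their laws $P(z^n\|x^n)$ agree for $n=d$, they agree for all $n$. The same holds for $P(y^n\|x^n)$.
\end{lemma}

Hence the cells are the level sets of the Borel map
\[
\sigma(\gamma)=\big(P_\gamma(z^d\|x^d)\big)_{x^d,z^d}.
\]

Consider the following experiment. Draw $(\theta,S_0)$ from the measure $\rho$ of Lemma~\ref{lem:rho}, and send independent uniform inputs forever. Almost surely the state enters a recurrent class $K$. Let $\mu$ be the law of the random component $\gamma=(\theta,K)$, and let $\lambda$ be the law of $\sigma(\gamma)$. Since $\Gamma$ is a standard Borel space, $\gamma$ has a regular conditional distribution $\mu_v$ given $\sigma(\gamma)=v$. For $\lambda$-almost every $v$ it is concentrated on $\{\sigma=v\}$ \cite[Ch.~6]{Kal}, and so it is non-revealing.

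\begin{lemma}\label{lem:learn}
$\int V(\mu_v)\,\lambda(dv)\le C$.
\end{lemma}

\begin{IEEEproof}
Enumerate the rational strategies as $Q_1,Q_2,\dots$, and put
\[
f_r(v)=\max_{j\le r}\int g_{Q_j}\,d\mu_v .
\]
These functions are measurable and uniformly bounded. By Proposition~\ref{prop:V} they increase to $V(\mu_v)$. It is therefore enough to prove $\int f_r\,d\lambda\le C$ for fixed $r$. Let $j(v)$ be the smallest maximizing index, and let $J^*=j(\sigma(\gamma))$. Then
\[
E[g_{Q_{J^*}}(\gamma)]=\int f_r\,d\lambda .
\]

In the experiment, apply the ergodic theorem for finite Markov chains to the sliding windows of $d$ consecutive steps. It shows that the frequency of each word $(x^d,z^d)$ converges almost surely to $|\X|^{-d}P_\gamma(z^d\|x^d)$. Thus $\sigma(\gamma)$, and with it $J^*$, is almost surely a measurable function of $(X^\infty,Z^\infty)$. Let $J_k$ be the most probable value of $J^*$ given $(X^k,Z^k)$. By martingale convergence, $\Pr(J_k\ne J^*)\to0$. Also $\Pr(S_k\notin K)\to0$. The event
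\[
\mathcal B_k=\{J_k\ne J^*\}\cup\{S_k\notin K\}
\]
therefore has probability tending to zero.

Let $m$ be a common multiple of $|Q_1|,\dots,|Q_r|$, and let $\tilde Q_j=Q_j^{m/|Q_j|}$. Let $Q$ send $k$ independent uniform inputs and then run $\tilde Q_{J_k}$. Its first $k$ steps have the same law as those of the experiment, so the expectation in Lemma~\ref{lem:two} can be computed in the experiment. Outside $\mathcal B_k$, inequality (\ref{eq:repeat}) gives
\[
\I(\tilde Q_{J_k};\theta,S_k)\ge m\,g_{Q_{J^*}}(\gamma).
\]
On $\mathcal B_k$ we use $\I\ge0$ and $g_{Q_{J^*}}\le\log|\Y|$. Lemmas~\ref{lem:two} and~\ref{lem:rho} now yield
\[
(k+m)C+\log|\St|\ \ge\ \int\I(Q;\theta,s)\,d\rho\ \ge\ m\Big(\int f_r\,d\lambda-\Pr(\mathcal B_k)\log|\Y|\Big)-\log(r|\St|).
\]
Divide by $m$, let $m\to\infty$, and then let $k\to\infty$.
\end{IEEEproof}

\subsection{Selecting one cell}

By (\ref{eq:converse}), $V(\mu_v)\ge C$ for every $v$. By Lemma~\ref{lem:learn}, the average of $V(\mu_v)$ is at most $C$. Hence for $\lambda$-almost every $v$ the prior $\mu_v$ is non-revealing and has value $C$. Together with Propositions~\ref{prop:C} and~\ref{prop:V}, this proves Theorem~\ref{thm:main}.

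\section{When is a single channel least favorable?}\label{sec:single}

The simplest minimizer in (\ref{eq:main}) would be a point mass. Failing that, one might expect a finite subfamily to determine the capacity up to any given accuracy, as it does for memoryless channels. The next theorem settles both questions for every link.

\begin{theorem}\label{thm:dich}
Let the feedback pass through the link $F$.

(a) If $F$ has rank $|\Y|$, then every family satisfies
\[
C=\min_{\theta\in\overline\Theta}C_\theta ,
\]
and a point mass attains the minimum in (\ref{eq:main}).

(b) If $F$ has rank less than $|\Y|$, then for every $\epsilon>0$ there is a compact family with $13$ inputs and $258$ states such that $C<\epsilon$, while every nonempty finite subfamily has capacity $\log2$.
\end{theorem}

Part (a) covers noiseless output feedback. It also covers, for instance, a binary symmetric link with any crossover probability other than $1/2$. Part (b) covers every deterministic link that is not one-to-one, including the absence of feedback. It is proved in Appendix~\ref{app:ex}.

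\begin{IEEEproof}[Proof of (a)]
By (\ref{eq:link}),
\[
P_\gamma(z^n\|x^n)=\sum_{y^n}P_\gamma(y^n\|x^n)\prod_iF(z_i|y_i).
\]
The matrix $F^{\otimes n}$ has full row rank, so all components in a cell have the same $P_\gamma(y^n\|x^n)$. They then have the same output law for every tree $a$, namely
\begin{equation}\label{eq:tree}
P_\gamma(y^n|a)=\sum_{z^n}P_\gamma\big(y^n\|x^n(a,z^{n-1})\big)\prod_iF(z_i|y_i).
\end{equation}
So $I(A;Y^n)$, computed with $S_0\sim\pi_\gamma$, is constant on the cell. It differs from $\I(Q;\gamma)=I(A;Y^n|S_0)$ by at most $\log|\St|$.

Take a minimizer $\mu$ in (\ref{eq:main}) and any $\gamma=(\theta,K)$ in its cell. The point mass $\delta_\gamma$ then has $V(\delta_\gamma)=V(\mu)=C$. Applying (\ref{eq:converse}) to the family $\{\theta\}$ gives $C_\theta\le C$. Conversely, $C\le C_{\theta'}$ for every $\theta'\in\overline\Theta$, because $\overline\Theta$ has capacity $C$.
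\end{IEEEproof}

\begin{example}
The counterexample to (\ref{eq:infmax}) in \cite{LT,SP} consists of Gilbert--Elliot channels that switch with probability $2^{-\theta}$, $\theta=1,2,\dots$, between a noiseless state and a useless one. Each has capacity at least $\log2-h_b(1/4)$, but the family has capacity zero. Its closure contains the channel that never switches, whose capacity is zero. Part (a) shows that this is the only possible mechanism. With output feedback, $C=\inf_{\theta\in\Theta}C_\theta$ can fail only because of a limit channel outside $\Theta$.
\end{example}

For the families in part (b), every prior with countable support has $V(\mu)\ge\log2$. Indeed, a finite subfamily carries all but an arbitrarily small part of its mass, and we may use the strategies for that subfamily. Theorem~\ref{thm:main} would therefore be false if only discrete priors were allowed.

\section{Positivity of the capacity does not depend on the link}\label{sec:zero}

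It is shown in \cite{SP} that feedback cannot make a zero capacity positive for stationary, uniformly ergodic Markovian families. None of these assumptions is needed.

\begin{theorem}\label{thm:zero}
Let the feedback pass through any link, and let $d=2|\St|-1$. Then $C=0$ if and only if there is a component $\gamma$ for which $P_\gamma(y^d\|x^d)$ does not depend on $x^d$. This condition does not involve the link, so $C$ is positive with feedback exactly when it is positive without feedback.
\end{theorem}

\begin{IEEEproof}
Let $\gamma=(\theta,K)$ be such a component. Compare $\theta$ with the channel that replaces each input by one fixed letter before applying $\theta$, starting both from $\pi_\gamma$. By Lemma~\ref{lem:paz}, $P_\gamma(y^n\|x^n)$ does not depend on $x^n$ for any $n$. By (\ref{eq:tree}), the output is independent of the tree. Hence $\I(Q;\gamma)\le\log|\St|$ for all $Q$, and $C\le V(\delta_\gamma)=0$.

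Conversely, suppose $C=0$, and let $\mu$ be a minimizer in (\ref{eq:main}). Let $Q$ send $Nd$ independent uniform inputs. With $S_0\sim\pi_\gamma$ the process is stationary, and the input blocks are independent of each other and of $S_0$. Therefore
\[
\I(Q;\gamma)\ge I_\gamma(X^{Nd};Y^{Nd})\ge N\,I_\gamma(X^d;Y^d).
\]
It follows that $\int I_\gamma(X^d;Y^d)\,d\mu\le d\,V(\mu)=0$. Some $\gamma$ thus has $I_\gamma(X^d;Y^d)=0$, and the claim follows because $X^d$ has full support.
\end{IEEEproof}

In particular, a compact family of capacity zero contains a channel of capacity zero. So the bound $C<\epsilon$ in Theorem~\ref{thm:dich}(b) cannot be improved to $C=0$.

\section{The memoryless compound channel with partial feedback}\label{sec:dmc}

Let $|\St|=1$, and let $P_{Y|X,\theta}$ and $P_{Z|X,\theta}$ be the marginals of (\ref{eq:kernel}). The cells are the compact sets
\[
\Phi(\theta)=\{\theta'\in\overline\Theta:\ P_{Z|X,\theta'}=P_{Z|X,\theta}\}.
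\]

\begin{theorem}\label{thm:dmc}
The capacity of a memoryless compound channel with feedback (\ref{eq:kernel}) is
\[
C=\min_{\theta\in\overline\Theta}\ \max_{Q_X}\ \min_{\theta'\in\Phi(\theta)}\I(Q_X;P_{Y|X,\theta'}).
\]
\end{theorem}

This reduces to (\ref{eq:maxinf}) when $Z$ is constant and to (\ref{eq:infmax}) when $Z=Y$.

\begin{IEEEproof}
Let $\mu$ be concentrated on a cell. For any strategy $Q$, the law $q_i$ of $X_i$ is the same for all members $\theta'$ of the cell. Moreover,
\[
\I(Q;\theta')\le\sum_i\big[H(Y_i)-H(Y_i|X_i)\big]=\sum_i\I(q_i;P_{Y|X,\theta'}),
\]
with equality for independent inputs that ignore the feedback. Hence
\[
V(\mu)=\max_{Q_X}\int\I(Q_X;P_{Y|X,\theta'})\,\mu(d\theta').
\]
The integral is continuous, concave in $Q_X$ and linear in $\mu$, and both range over compact convex sets. By the minimax theorem \cite{Sion}, the minimum of $V$ over the priors on the cell equals the max-min over the cell. Now apply Theorem~\ref{thm:main}.
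\end{IEEEproof}

\begin{example}
Let $\Theta$ be finite and let the input be $(j,b)\in\Theta\times\{0,1\}$. The output consists of a label $c(\theta)$ and a bit, which is $b$ if $j=\theta$ and a fair coin otherwise. Only the label is fed back. The mutual information is at most $\Pr(j=\theta)\log2$, with equality for an independent uniform $b$. Hence $C=(\log2)/k$, where $k$ is the largest number of channels that share a label.
\end{example}

\section{Conclusion}

For a compound FSC, the uncertainty that remains after feedback is described by one prior on one cell. When the output is fed back through a link of full row rank, this prior can be a single channel in the closure of the family. For every other link, no finite set of channels need come close.

With memory, the formula still involves a limit in the blocklength, and the proof gives neither a rate of convergence nor a construction of the prior. The common finite state set is used throughout. We have not addressed the strong converse or the reliability function.

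\appendices

\section{Proof of Lemma~\ref{lem:two} and Proposition~\ref{prop:C}}\label{app:C}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:two}]
Draw $A_j\sim Q_j$ independently for $0\le j\le r$, and write $\mathbf A=(A_1,\dots,A_r)$. The tree used by $Q$ is a function of $(A_0,\mathbf A)$, and the outputs depend on $(A_0,\mathbf A)$ only through that tree. Hence
\begin{align*}
\I(Q;\theta,s)&=I(A_0,\mathbf A;Y^{k+m})\\
&\ge I(A_0;Y^k)+I(\mathbf A;Y_{k+1}^{k+m}|A_0,Y^k)\\
&\ge I(A_0;Y^k)+I(\mathbf A;Y_{k+1}^{k+m}|A_0,Y^k,J,S_k)-\log(r|\St|).
\end{align*}
The last step holds because conditioning on $(J,S_k)$ changes a mutual information by at most $H(J,S_k)$. Given $(A_0,Y^k,J,S_k)$, the vector $\mathbf A$ keeps its original law, and the remaining outputs are produced by $A_J$ from the state $S_k$. The conditional information therefore equals $E[\I(Q_J;\theta,S_k)]$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:C}]
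Lemma~\ref{lem:two} with $r=1$ shows that $nC_n-\log|\St|$ is superadditive. By Fekete's lemma, $\lim C_n$ exists and equals the stated supremum.

A code with a uniform message defines a strategy. If its worst error probability is $P_e$, Fano's inequality gives $(1-P_e)nR\le nC_n+\log2$. Thus $C\le\lim C_n$.

For the reverse inequality we use the theorem of \cite{LT}. It states that, without feedback, a family of FSCs with common finite input, output and state alphabets has capacity
\[
\lim_{N\to\infty}\max_{Q_{X^N}}\inf_{s_0,\theta}\frac1NI(X^N;Y^N|s_0,\theta).
\]
Regard a tree of depth $m$ as one input letter, $Y^m$ as one output letter, and $S_m$ as the next state. This defines a family of FSCs without feedback. By Lemma~\ref{lem:two}, $N$ independent letters drawn from a strategy that attains $C_m$ give information at least $N(mC_m-\log|\St|)$. Every code for the new family is a feedback code for $\Theta$, and it can be padded to any larger length. Hence $C\ge C_m-(\log|\St|)/m$ for every $m$.
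\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:V}}\label{app:V}

Put $G=\sup_Q\int g_Q\,d\mu$. By (\ref{eq:repeat}) and padding, the lower limit in (\ref{eq:value}) is at least $G$.

For the upper limit, fix $L\ge1$ and a strategy $Q$ of depth $n$. Let $Q'$ choose $j$ uniformly from $\{1,\dots,L\}$, send $j$ independent uniform inputs, run $Q$, and pad to depth $n+L$. Define
\[
\Delta_L(\gamma)=\max_{s\in K}\Big\|\frac1L\sum_{j=1}^LT_\theta^j(\cdot|s)-\pi_\gamma\Big\|_1 .
\]
The chain is irreducible on $K$, so $\Delta_L(\gamma)\to0$ for each $\gamma$, whether or not it is periodic. For $s\in K$, concavity and Lemma~\ref{lem:two} give
\begin{align*}
\I(Q';\theta,s)&\ge\frac1L\sum_{j=1}^L\sum_{s'}T_\theta^j(s'|s)\I(Q;\theta,s')-\log|\St|\\
&\ge\I(Q;\gamma)-n\Delta_L(\gamma)\log|\Y|-\log|\St|.
\end{align*}
Minimizing over $s\in K$ and integrating, we get
\[
(n+L)G\ge\int\I(Q;\gamma)\,d\mu-n\log|\Y|\int\Delta_L\,d\mu-2\log|\St|.
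\]
Maximize over $Q$, divide by $n$, and let $n\to\infty$. Then let $L\to\infty$, using dominated convergence. This shows that the upper limit is at most $G$.

Finally, $\int g_Q\,d\mu$ is continuous in $Q$ at each depth, so rational strategies suffice.

\section{Proof of Lemma~\ref{lem:paz}}\label{app:Paz}

Let $\pi,\pi'$ be the initial distributions. Let $M(x,z)$ be the block-diagonal matrix whose two blocks are the arrays $P(z,s'|x,s)$ of the two channels, with rows indexed by $s$. The difference of the two laws at $(x^n,z^n)$ is
\[
(\pi,-\pi')\,M(x_1,z_1)\cdots M(x_n,z_n)\mathbf 1 .
\]
Let $L_n\subseteq\mathbb R^{2|\St|}$ be the span of the vectors $M(x_1,z_1)\cdots M(x_k,z_k)\mathbf 1$ with $0\le k\le n$. These spaces increase, $\dim L_0=1$, and they remain constant once two consecutive ones coincide. So $L_n\subseteq L_d$ for all $n$. Agreement at length $d$ implies agreement at shorter lengths by marginalization. Thus $(\pi,-\pi')$ annihilates $L_d$, and hence every $L_n$. The argument for outputs is the same.

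\section{Proof of Theorem~\ref{thm:dich}(b)}\label{app:ex}

Choose a row vector $\xi\ne0$ with $\xi F=0$. Its entries sum to zero because $F$ is stochastic. Its normalized positive and negative parts are distributions $u_0,u_1$ on $\Y$ with disjoint supports and $u_0F=u_1F$. Choose $0<\kappa\le1/308$ with $h_b(154\kappa)<\epsilon$.

\emph{The family.} There is one channel for each $p\in[0,1]^3$. The states are $\mathsf G$, $\mathsf B$, and $256$ working states. A working state consists of a mode in $\{\mathsf{ref},\mathsf{try},\mathsf{pass},\mathsf{idle}\}$ and two registers $U,U'\in\{0,1\}^3$. To \emph{start a round} means to set $U=U'=0$ and to choose the mode $\mathsf{ref}$ or $\mathsf{try}$ with equal probability.

The inputs are the data letters $0,1$, the letters $\ell_b$ for $b\in\{0,1\}^3$, and $\mathsf t,\mathsf e,\mathsf r$. The letter $\mathsf r$ starts a round from any state. No other letter changes $\mathsf G$ or $\mathsf B$. In a working state the other letters act as follows.
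\begin{itemize}
\item A data letter changes nothing.
\item The letter $\ell_b$ overwrites each register by $b$ with probability $1/2$, independently.
\item The letter $\mathsf t$ performs a test. The modes $\mathsf{ref}$ and $\mathsf{pass}$ are kept with probability $1/2$. The mode $\mathsf{try}$ is kept with probability
\[
\tfrac12-\tfrac16\langle p-U,\,p-U'\rangle\in[0,\tfrac58],
\]
and becomes $\mathsf{pass}$ with probability $\kappa$. In all remaining cases the mode becomes $\mathsf{idle}$. Both registers are then set to $0$.
\item The letter $\mathsf e$ ends the round. It sends the mode $\mathsf{pass}$ to $\mathsf G$ and the mode $\mathsf{ref}$ to $\mathsf B$. From the other modes it starts a new round.
\end{itemize}
Let $D_i=1$ if $S_{i-1}=\mathsf G$ and $X_i=1$, and let $D_i=0$ otherwise. The output $Y_i$ is drawn from $u_{D_i}$, independently of the state transition. The kernel is continuous in $p$, so the family is compact. For every strategy,
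\begin{equation}\label{eq:HD}
I(A;Y^n)\le\sum_i\big[H(Y_i)-H(Y_i|D_i)\big]\le\sum_iH(D_i).
\end{equation}
In particular, no subfamily has capacity above $\log2$.

\emph{One round.} Fix the inputs of a round, and suppose that it contains $k$ tests. At the $i$th test, the registers are independent of each other and of the mode. They have a common mean $q_i\in[0,1]^3$ that depends only on the inputs. The mode $\mathsf{try}$ is therefore kept with probability $\phi_i(p)/2$, where
\[
\phi_i(p)=1-\tfrac13\|p-q_i\|_2^2\in[0,1].
\]
The round ends in $\mathsf B$ with probability $\beta=2^{-k-1}$. Summing over the test at which $\mathsf{try}$ becomes $\mathsf{pass}$, we see that it ends in $\mathsf G$ with probability
\begin{equation}\label{eq:alpha}
\alpha(p)=\frac12\sum_{j=0}^{k-1}\Big(\prod_{i=1}^j\frac{\phi_i(p)}2\Big)\kappa\,2^{-(k-1-j)}
=2\kappa\beta\sum_{j=0}^{k-1}\prod_{i=1}^j\phi_i(p).
\end{equation}
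For $j\ge1$, the inequality of arithmetic and geometric means gives
\[
\int_{[0,1]^3}\prod_{i=1}^j\phi_i\,dp\le\frac1j\sum_{i=1}^j\int_{\mathbb R^3}e^{-j\|p-q_i\|_2^2/3}\,dp=\Big(\frac{3\pi}j\Big)^{3/2}.
\]
Since $1+(3\pi)^{3/2}\sum_{j\ge1}j^{-3/2}<77$, every round satisfies
\begin{equation}\label{eq:mean}
\int\alpha(p)\,dp\le154\,\kappa\beta .
\end{equation}

\emph{The whole family.} Let $S_0=\mathsf B$, and first fix the input word. If it contains no $\mathsf r$, the state remains $\mathsf B$. Otherwise, the letters $\mathsf e$ divide the part after the last $\mathsf r$ into rounds. Let $\alpha_l(p)$ and $\beta_l$ be the probabilities above for the $l$th completed round. The final state is $\mathsf G$ with probability
\[
\sum_l\alpha_l(p)\prod_{l'<l}\big(1-\alpha_{l'}(p)-\beta_{l'}\big)\le\sum_l\alpha_l(p)\prod_{l'<l}(1-\beta_{l'}).
\]
By (\ref{eq:mean}), the integral of this over $p$ is at most
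\[
154\kappa\sum_l\beta_l\prod_{l'<l}(1-\beta_{l'})\le154\kappa .
\]

Now take any strategy $Q$ of depth $n$. Each $Z_i$ has law $u_0F$ whatever the input and the state, and it is independent of the state transition. So the law of $X^n$ does not depend on $p$, and given $X^n=x^n$ the state evolves as it does under the fixed word $x^n$. Hence
\[
\int\Pr(D_i=1|p)\,dp\le154\kappa\le\tfrac12 .
\]
By (\ref{eq:HD}) and the concavity of $h_b$, we get $\int\I(Q;p,\mathsf B)\,dp\le n\,h_b(154\kappa)$. Proposition~\ref{prop:C} gives $C<\epsilon$.

\emph{Finite subfamilies.} Fix $p_1,\dots,p_r$ and $\delta>0$. The letters $\ell_{b_1},\dots,\ell_{b_m}$ give the registers the mean $\sum_i2^{i-m-1}b_i$, and such points are dense in $[0,1]^3$. So for every $k$ and $l$ there is a round $R_l$ with $k$ tests, each of which has $\phi_i(p_l)\ge1-1/(2k)$. All products in (\ref{eq:alpha}) are then at least $1/2$ at $p_l$, and $R_l$ has $\alpha(p_l)\ge\kappa k\beta$.

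Take $k$ so large that $r\beta\le1/2$ and $2r/(\kappa k)<\delta$. Send $\mathsf r$, and then repeat the cycle $R_1,\dots,R_r$. On the channel $p_l$, a cycle that begins in a working state reaches $\mathsf B$ with probability at most $r\beta$. It reaches $\mathsf G$ with probability at least $(1-r\beta)\kappa k\beta\ge\kappa k\beta/2$. Otherwise the next cycle begins afresh. Absorption is therefore certain, and it occurs in $\mathsf B$ with probability at most $2r/(\kappa k)<\delta$. After finitely many cycles we obtain a word $c$ that leads to $\mathsf G$ with probability at least $1-\delta$, from every initial state and for every $p_l$.

Follow $c$ by $m$ independent uniform data letters. In the state $\mathsf G$ the outputs determine these letters, since $u_0$ and $u_1$ have disjoint supports. By Lemma~\ref{lem:two} and Proposition~\ref{prop:C}, the capacity of the subfamily is at least
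\[
\frac{(1-\delta)m\log2-2\log|\St|}{|c|+m}.
\]
Letting $m\to\infty$ and then $\delta\to0$ completes the proof.

\end{document}
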